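\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\p}{\mathsf{p}}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\b}{\mathbf{b}}
\newcommand{\ep}{\varepsilon}
\newcommand{\data}{\mathrm{data}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

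\title[Higher-order linearization: a short proof]{A short proof of higher-order linearization and regularity in nonlinear homogenization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorems of Armstrong, Ferguson and Kuusi on the large-scale smoothness of nonlinear elliptic equations with random coefficients. These concern the regularity of the effective Lagrangian, the homogenization of linearized equations of every order, large-scale Lipschitz estimates, and the resulting Liouville theorems and Taylor expansions. The solutions of the linearized equations are the coefficients of a polynomial that almost solves the nonlinear equation. We homogenize them by comparing this polynomial with an exact solution, so that no localization or two-scale expansion is needed. The only quantitative homogenization results used are those of Armstrong and Smart for the nonlinear equation. We also obtain the endpoint regularity of the effective Lagrangian.
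\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Motivation: Hilbert's 19th problem on large scales}

We study the equation
\begin{equation}\label{e.pde}
-\nabla\cdot\big(D_pL(\nabla u,x)\big)=0,
\end{equation}
where $L$ is a random Lagrangian, smooth and uniformly convex in $p$, with a finite range of dependence in $x$. On large domains, its solutions are close to solutions of a deterministic equation
\begin{equation}\label{e.hom}
-\nabla\cdot\big(D\bar L(\nabla\bar u)\big)=0 .
\end{equation}
Armstrong, Ferguson and Kuusi~\cite{AFK2} showed that the smoothness of $L$ survives on large scales in three ways. The effective Lagrangian $\bar L$ is smooth; the linearizations of~\eqref{e.pde} of every order homogenize to those of~\eqref{e.hom}; and the linearized solutions and linearization errors obey Lipschitz estimates down to a random microscopic scale. From this they derived Liouville theorems and a Taylor expansion for arbitrary solutions, a large-scale counterpart of Hilbert's 19th problem. Our purpose is to give a much shorter proof of these results.

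\subsection{Background: linearization and large-scale regularity}

Qualitative homogenization of~\eqref{e.pde} is due to Dal Maso and Modica~\cite{DM}. Armstrong and Smart~\cite{AS} proved an algebraic rate and a large-scale Lipschitz estimate, the latter by a quantitative form of the method of Avellaneda and Lin~\cite{AL1}. The first linearized equation was treated in~\cite{AFK1}, on which~\cite{AFK2} builds. Under a spectral gap assumption, which is not made here, Fischer and Neukamm~\cite{FN} obtained optimal rates, and Hensel~\cite{H} obtained optimal bounds on higher linearized correctors together with the smoothness of the effective operator.

The coefficients of a linearized equation depend on a solution, so they are neither stationary nor local. In~\cite{AFK1,AFK2} they are approximated by locally stationary fields, using two mesoscopic scales. The approximate equation is homogenized by a two-scale expansion, and its effective coefficients are then identified with derivatives of $\bar L$. In~\cite{AFK2} these derivatives are obtained by repeatedly differentiating the correctors in their slope.

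\subsection{Summary of the argument}

None of these steps is needed. If $w_1,\dots,w_m$ solve the first $m$ linearized equations around $u$, then
\[
P=u+sw_1+\dots+s^mw_m
\]
solves~\eqref{e.pde} up to an error $O(s^{m+\gamma})$, for some $\gamma>0$. By uniform convexity, $P$ is within $O(s^{m+\gamma})$ of an exact solution, and exact solutions homogenize with an error $O(\ep^\alpha)$. The same applies to the homogenized polynomial $\bar P$. If the lower-order terms are already known to homogenize, the maximum principle gives
\[
s^m\|w_m-\bar w_m\|\leq C\big(s^{m+\gamma}+\ep^\alpha\big),
\]
and it remains to choose $s$. The same comparison, made for stationary fields, gives the Taylor expansion of $D\bar L$. At order $m$ the argument needs $L^q$ bounds only at orders below $m$. The induction therefore starts by itself, and the first-order theory of~\cite{AFK1} is not an input.

Several ingredients are borrowed. The order of the induction, and the passage from $L^2$ to $L^q$ in Section~\ref{ss.Lq}, come from~\cite{AFK2}. Treating linearization errors according to whether their amplitude is small or large goes back to~\cite{AFK1}. Lemma~\ref{l.linear} is a version of the linear regularity theory of~\cite{AL2,FO} and~\cite[Chapter~3]{AKM}. Exchanging a limit and a derivative by means of a uniform remainder estimate is a classical device; see~\cite{MN,GN} for qualitative results of this kind in the homogenization of elastic energies.

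\subsection{Assumptions and notation}

The assumptions are those of~\cite{AFK2}. Fix integers $d\ge2$, $\N\ge1$ and constants $\Lambda,\mathsf K_0,\M_0\ge1$, together called the $\data$. Write $A:=D_pL$ and $\bar A:=D\bar L$, and let $D^jA$ denote derivatives in $p$. We assume:
\begin{itemize}
\item[(L1)] For $1\le j\le \N+1$, the map $D^jA$ is $\mathsf K_0$-Lipschitz in $(p,x)$. For each $p$, the map $A(p,\cdot)$ is $\mathsf K_0(1+|p|)$-Lipschitz.
\item[(L2)] $I_d\le DA\le\Lambda I_d$.
\item[(L3)] $|A(0,\cdot)|\le \M_0$.
\item[(P1)] The restrictions of $L$ to Borel sets at distance at least one are independent.
\item[(P2)] The law $\P$ of $L$ is invariant under the translations $\tau_z$, $z\in\Zd$.
\end{itemize}
In particular $DA,\dots,D^{\N+1}A$ are bounded. We write $\X\le\O_\sigma(C)$ if $\E[\exp((\X/C)^\sigma)]\le2$. We set $\ell_p(x):=p\cdot x$, $\square:=[0,1)^d$ and
\[
\|f\|_{q,U}:=\Big(\frac1{|U|}\int_U|f|^q\Big)^{1/q},\qquad
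[f]_r:=\frac1r\inf_{c\in\mathbb R}\|f-c\|_{2,B_r}.
\]
Note that $[f]_r\le(R/r)^{1+d/2}[f]_R$ for $r\le R$. The slope of the best affine approximation of $f$ in $L^2(B_r)$ is denoted by $\p_r(f)$, so that $|\p_r(f)|\le C[f]_r$.

For $1\le m\le\N+1$, let
\[
F_m(p,h_1,\dots,h_{m-1},x):=\sum_{j=2}^m\frac1{j!}\sum_{\substack{i_1+\dots+i_j=m\\ i_1,\dots,i_j\ge1}}D^jA(p,x)[h_{i_1},\dots,h_{i_j}].
\]
Thus $F_1=0$. An \emph{$m$-jet} in $U$ is a tuple $(u,w_1,\dots,w_m)$ in $H^1_\loc(U)$ such that $u$ solves~\eqref{e.pde} and, with $\a:=DA(\nabla u,x)$,
\begin{equation}\label{e.lin}
-\nabla\cdot(\a\nabla w_k)=\nabla\cdot F_k(\nabla u,\nabla w_1,\dots,\nabla w_{k-1},x),\qquad 1\le k\le m .
\end{equation}
These equations make sense because the gradients are locally bounded (Lemma~\ref{l.schauder}). Our $w_k$ is $1/k!$ times the $w_k$ of~\cite{AFK2}, which only affects constants. If $(u,w_1,\dots,w_m)$ is a jet, then so is $(u,sw_1,\dots,s^mw_m)$. \emph{Homogenized jets} are defined in the same way, with $\bar A$ in place of $A$. Given a second solution $v$ of~\eqref{e.pde}, the linearization errors are
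\[
\xi_k:=v-u-w_1-\dots-w_k,\qquad k\ge0.
\]

We treat $w_m$ and $\xi_{m-1}$ together. Let $(u,w_1,\dots,w_{m-1})$ be a jet in $B_R$ with $[u]_R\le\M$. We call $f$ a \emph{variation of order $m$} in $B_R$, with bound $\M$, if either $f=w_m$ completes it to an $m$-jet, or $f=\xi_{m-1}$ for a solution $v$ with $[v]_R\le\M$. The size of $f$ at scale $r$ is
\[
T_r(f):=[f]_r+\sum_{k=1}^{m-1}[w_k]_r^{m/k}.
\]

\subsection{Statement of the main results}

Throughout, $\M\ge1$ is arbitrary. The first three theorems contain Theorems~1.1, 1.2 and~1.3 of~\cite{AFK2}. The first is slightly stronger than its counterpart, which gives $C^{\N,\beta}$ for $\beta<1$.

\begin{theorem}[Regularity of $\bar L$]\label{t.Lbar}
We have $\bar L\in C^{\N+2,1}_\loc(\Rd)$ and $\|D^2\bar L\|_{C^{\N,1}(B_\M)}\le C(\M,\data)$.
\end{theorem}

\begin{theorem}[Homogenization of the linearized equations]\label{t.hom}
Let $n\le\N+1$ and $\delta\in(0,\frac12]$, and let $U_1\Supset\dots\Supset U_n$ be bounded Lipschitz domains. There exist $\sigma(\data)>0$, $\alpha(\{U_m\},\delta,\data)>0$, $C(\{U_m\},\delta,\M,\data)$ and $\X\le\O_\sigma(C)$ with the following property. Let $\ep\in(0,1]$, $g_0\in W^{1,2+\delta}(U_1)$ with $\|\nabla g_0\|_{L^{2+\delta}(U_1)}\le\M$, and $g_m\in W^{1,2+\delta}(U_m)$ for $1\le m\le n$. Let $u^\ep\in g_0+H^1_0(U_1)$ and $w_m^\ep\in g_m+H^1_0(U_m)$ solve~\eqref{e.pde} and~\eqref{e.lin} for the Lagrangian $L(p,x/\ep)$. Let $\bar u$ and $\bar w_m$ solve the same problems for $\bar L$. Then, for $1\le m\le n$,
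\[
\|w^\ep_m-\bar w_m\|_{L^2(U_m)}+\|\nabla w^\ep_m-\nabla\bar w_m\|_{H^{-1}(U_m)}\le\X\ep^\alpha\sum_{j=1}^m\|\nabla g_j\|_{L^{2+\delta}(U_j)}^{m/j}.
\]
\end{theorem}

\begin{theorem}[Large-scale $C^{0,1}$ estimates]\label{t.lip}
Let $1\le m\le\N+1$ and $q\in[2,\infty)$. There exist $\sigma(q,\data)>0$, $C(q,\M,\data)$ and $\X\le\O_\sigma(C)$ such that every variation $f$ of order $m$ in $B_R$, with bound $\M$, satisfies
\[
\|\nabla f\|_{q,B_r}\le C\,T_R(f)\qquad\text{for }\X\le r\le R/2 .
\]
\end{theorem}

The next two results correspond to Corollary~1.4 and Theorem~1.6 of~\cite{AFK2}.

\begin{corollary}[Size of the linearization errors]\label{c.err}
Let $n\le\N$ and let $U_0\Supset\dots\Supset U_n$ be bounded Lipschitz domains. There exist $\sigma(\data)>0$, $C(\{U_m\},\M,\data)$ and $\X\le\O_\sigma(C)$ with the following property. Let $R\ge\X$ and let $u,v$ solve~\eqref{e.pde} in $RU_0$, with $\|\nabla u\|_{2,RU_0},\|\nabla v\|_{2,RU_0}\le\M$. Define $w_m\in\xi_{m-1}+H^1_0(RU_m)$ recursively by~\eqref{e.lin}. Then
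\[
\|\nabla\xi_m\|_{2,RU_m}\le C\|\nabla v-\nabla u\|_{2,RU_0}^{m+1},\qquad 1\le m\le n.
\]
\end{corollary}

Let $u_p=\ell_p+\phi_p$ be the entire solution with $[u_p-\ell_p]_R\to0$ as $R\to\infty$. It is unique up to a constant (Section~\ref{ss.corr}), and $\phi_p$ is the usual corrector. Let $\W^p_n$ be the set of $(w_1,\dots,w_n)$ such that $(u_p,w_1,\dots,w_n)$ is a jet in $\Rd$ and $\|\nabla w_m\|_{2,B_R}=o(R^{m+1})$ for each $m$. Let $\bar\W^p_n$ be the set of $(\bar w_1,\dots,\bar w_n)$ such that $(\ell_p,\bar w_1,\dots,\bar w_n)$ is a homogenized jet and each $\bar w_m$ is a polynomial of degree at most $m+1$.

\begin{theorem}[Large-scale regularity]\label{t.high}
Let $1\le n\le\N$. There exist $\sigma(\data),\alpha(\data)>0$, $C(\M,\data)$ and $\X\le\O_\sigma(C)$ such that the following hold.
\begin{itemize}
\item[(i)] For $|p|\le\M$ and $(w_1,\dots,w_n)\in\W^p_n$, there is $(\bar w_1,\dots,\bar w_n)\in\bar\W^p_n$ such that, for $m\le n$ and $R\ge\X$,
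\begin{equation}\label{e.liouville}
\|w_m-\bar w_m\|_{2,B_R}\le CR^{1-\alpha}\Big(\frac R\X\Big)^m\sum_{i=1}^m\Big(\frac1\X\|\bar w_i\|_{2,B_\X}\Big)^{m/i}.
\end{equation}
\item[(ii)] For $|p|\le\M$ and $(\bar w_1,\dots,\bar w_n)\in\bar\W^p_n$, there is $(w_1,\dots,w_n)\in\W^p_n$ satisfying~\eqref{e.liouville}.
\item[(iii)] Let $R\ge\X$ and let $v$ solve~\eqref{e.pde} in $B_R$, with $[v]_R\le\M$. There are $p\in B_C$ and $(w_1,\dots,w_n)\in\W^p_n$ such that, with $u=u_p$, for $0\le k\le n$ and $\X\le r\le R/2$,
\begin{align}
\sum_{i=0}^k\|\nabla\xi_i\|_{2,B_r}^{\frac{k+1}{i+1}}&\le C\Big(\frac rR\Big)^{k+1}\sum_{i=0}^k[\xi_i]_R^{\frac{k+1}{i+1}},\label{e.taylor1}\\
\|\nabla\xi_k\|_{2,B_r}&\le C\Big(\frac rR\Big)^{k+1}\inf_{|p'|\le\M}[v-u_{p'}]_R .\label{e.taylor2}
\end{align}
\end{itemize}
\end{theorem}

\begin{remark}
In~\cite{AFK2} the infimum in~\eqref{e.taylor2} runs over all entire solutions of at most linear growth. That form is obtained there by quoting the first-order estimate~\cite[Theorem~1.3]{AFK1} as providing a corrector of slope at most $C$ which attains this larger infimum up to a constant factor. Since $\M$ is arbitrary, the same quotation turns~\eqref{e.taylor2} into the inequality of~\cite{AFK2}. We do not reprove this comparison with solutions of unbounded slope, and nothing below uses it.
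\end{remark}

\subsection{Conventions and known results}\label{ss.known}

Constants $C$ may depend on the data, $\M$, $q$, $\delta$ and the domains. The exponents $\alpha,\beta,\gamma\in(0,1)$ and $Q<\infty$ never depend on $\M$. All of these may change from line to line.

A \emph{minimal scale} is a random variable $\X\le\O_\sigma(C)$, where $\sigma>0$ depends only on the data and $q$. We may always increase $\X$ so that it exceeds a given constant or finitely many other minimal scales. If $\X$ is a minimal scale and $\theta>0$ depends only on the data and $q$, a union bound over $z$ and dyadic $R$ gives a minimal scale $\X'$ such that
\begin{equation}\label{e.union}
\X\circ\tau_z\le R^\theta\qquad\text{for all }R\ge\X'\text{ and }z\in\Zd\cap B_{CR}.
\end{equation}
By covering, an interior estimate for the pair $B_{R/2}\subset B_R$ therefore holds also for $RV\subset RU$ whenever $V\Subset U$. We fix $q_0:=4\N+4+d$.

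We use two results of Armstrong and Smart~\cite[Theorems~1.1 and~1.2]{AS}.
\begin{itemize}
\item[(AS1)] Let $U$ be a bounded Lipschitz domain and $\delta>0$. There are $\alpha(\delta,d,\Lambda)>0$ and a minimal scale $\X$ such that, if $R\ge\X$, $\|\nabla g\|_{2+\delta,RU}\le\M$, and $u,\bar u\in g+H^1_0(RU)$ solve~\eqref{e.pde} and~\eqref{e.hom}, then $\|u-\bar u\|_{2,RU}\le CR^{1-\alpha}$.
\item[(AS2)] There is a minimal scale $\X$ such that every solution $u$ of~\eqref{e.pde} in $B_R$ with $[u]_R\le\M$ satisfies $[u]_r\le C$ for $\X\le r\le R$.
\end{itemize}
We also use the qualitative facts that $\bar L$ is uniformly convex and $C^{1,1}$, and that $\bar A$ is given by the cell formula~\eqref{e.cell}; see~\cite{DM,JKO}.

Finally, we use the classical theory of $-\nabla\cdot(\b\nabla z)=\nabla\cdot G$ with $I_d\le\b\le\Lambda I_d$: the energy, Caccioppoli, De Giorgi--Nash and Schauder estimates, the maximum principle~\cite{GT}, and the interior and global Meyers $W^{1,2+\delta}$ estimates~\cite[Appendix~C]{AKM}. Except for the Schauder estimates, these apply at every scale to solutions of~\eqref{e.pde} or~\eqref{e.hom} and to their differences, because $A(p',x)-A(p,x)=\b\,(p'-p)$ for such a matrix $\b$, and likewise for $\bar A$.

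\section{Taylor remainders and the regularity of the effective Lagrangian}\label{s.Lbar}

Theorems~\ref{t.Lbar}--\ref{t.lip} are proved by induction. In this section and the next two, we fix $m\in\{1,\dots,\N+1\}$ and suppose that
\begin{equation}\label{e.IH}
\text{Theorem~\ref{t.lip} holds for all orders less than $m$.}
\end{equation}
For $m=1$ this is no assumption. The goal of this section is to show that $\bar A\in C^{m,\gamma}_\loc$.

\subsection{The Taylor remainder}

Suppressing $x$, put $\RR_0:=0$ and
\[
\RR_m(p,h_1,\dots,h_m):=A\Big(p+\sum_{k=1}^mh_k\Big)-A(p)-\sum_{k=1}^m\Big(DA(p)h_k+F_k(p,h_1,\dots,h_{k-1})\Big).
\]
Set $H_m:=\sum_{k=1}^m|h_k|^{1/k}$.

\begin{lemma}\label{l.rem}
For every $\gamma\in(0,1]$, we have $|F_m|\le CH_{m-1}^m$ and $|\RR_m|\le CH_m^{m+\gamma}$. If $\bar A\in C^{m,\gamma}_\loc$, the homogenized quantities obey the same bounds, with this $\gamma$, for $p$ in bounded sets. They do so for all $p$ if $m=1$ and $D\bar A$ is globally $\gamma$-H\"older.
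\end{lemma}

\begin{proof}
The bound on $F_m$ is clear. If $H_m\ge1$, then $A(p+\sum h_k)-A(p)$ and each remaining term of $\RR_m$ is $O(H_m^m)$. If $H_m\le1$, expand $A$ at $p$ to order $m$ in the increment $\sum h_k$, with an error $O(H_m^{m+\gamma})$. The monomials $D^jA(p)[h_{i_1},\dots,h_{i_j}]$ with $i_1+\dots+i_j\le m$ are exactly those subtracted in $\RR_m$. The others are $O(H_m^{m+1})$.
\end{proof}

Consequently, for the norms of any probability measure and any $\delta\in(0,2]$ and $\gamma\le\delta/2$,
\begin{equation}\label{e.rem}
\|h_k\|_{(2+\delta)m/k}\le t^k\ \text{ for }1\le k\le m\quad\Longrightarrow\quad\|\RR_m\|_2\le Ct^{m+\gamma}.
\end{equation}
Only an exponent $2+\delta$ is required of the top term $h_m$, and the exponent $q_0$ suffices for the others.

We record two identities. Let $(u,w_1,\dots,w_m)$ be a jet, let $P:=u+w_1+\dots+w_m$, and let $v$ be a solution. By~\eqref{e.lin}, the field $A(\nabla P)-\RR_m$ is divergence-free. Hence
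\begin{equation}\label{e.id1}
-\nabla\cdot\big(\b\nabla(v-P)\big)=\nabla\cdot\RR_m(\nabla u,\nabla w_1,\dots,\nabla w_m),
\end{equation}
where $\b:=\int_0^1DA((1-\theta)\nabla P+\theta\nabla v,x)\,d\theta$. Taking instead $h_m=\nabla\xi_{m-1}$ in the definition of $\RR_m$, we see that $\xi_{m-1}$ almost solves the $m$th linearized equation:
\begin{equation}\label{e.id2}
-\nabla\cdot(\a\nabla\xi_{m-1})=\nabla\cdot\Big(F_m+\RR_m(\nabla u,\nabla w_1,\dots,\nabla w_{m-1},\nabla\xi_{m-1})\Big).
\end{equation}

\subsection{Smoothness of $\bar L$}

\begin{proposition}\label{p.Lbar}
There is $\gamma(d,\Lambda)>0$ such that $\|\bar A\|_{C^{m,\gamma}(B_\M)}\le C$ for every $\M$. If $m=1$, then $D\bar A$ is globally $\gamma$-H\"older. If Theorem~\ref{t.lip} also holds at order $m$, then $\|\bar A\|_{C^{m,1}(B_\M)}\le C$.
\end{proposition}

\begin{proof}
For a stationary field $G$, set $\|G\|_q:=\E[\int_\square|G|^q]^{1/q}$. By the ergodic theorem, $\|G\|_{q,B_R}\to\|G\|_q$ almost surely. Let $\V$ be the Hilbert space of stationary gradient fields with mean zero and finite norm $\|\cdot\|_2$. A stationary field with finite $\|\cdot\|_2$ is divergence-free if and only if it is orthogonal to $\V$. The field $\nabla u_p$ is the unique element of $p+\V$ with $A(\nabla u_p,\cdot)\perp\V$. It satisfies $\|\nabla u_p\|_2\le C(1+|p|)$ and
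\begin{equation}\label{e.cell}
\bar A(p)=\E\Big[\int_\square A(\nabla u_p,x)\,dx\Big].
\end{equation}

\emph{Step 1. A stationary jet.} Fix $|p|\le\M$ and $|h|\le1$. By the Lax--Milgram lemma, we successively solve~\eqref{e.lin} around $u_p$, with $\nabla w_1\in h+\V$ and $\nabla w_k\in\V$ for $2\le k\le m$. Indeed, suppose that $\|\nabla w_j\|_{q_0}\le C|h|^j$ for $j<k$. Then $\|F_k\|_4\le C|h|^k$, so $w_k$ exists and $\|\nabla w_k\|_2\le C|h|^k$. If $k<m$, we apply~\eqref{e.IH} in $B_R$ and let $R\to\infty$ to get $\|\nabla w_k\|_{q_0}\le C|h|^k$. If $k=m$, the interior Meyers estimate gives in the same way $\|\nabla w_m\|_{2+\delta}\le C|h|^m$, with $\delta(d,\Lambda)>0$. By induction and linearity, $\nabla w_k$ is a homogeneous polynomial of degree $k$ in $h$.

\emph{Step 2. Comparison with $u_{p+h}$.} Let $P:=u_p+w_1+\dots+w_m$. Then $A(\nabla P)=G+\RR_m$, where
\[
G:=A(\nabla u_p)+\sum_{k=1}^m(\a\nabla w_k+F_k)\perp\V .
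\]
By~\eqref{e.rem}, $\|\RR_m\|_2\le C|h|^{m+\gamma}$ with $\gamma=\delta/2$. Since $\nabla u_{p+h}-\nabla P\in\V$, monotonicity gives $\|\nabla u_{p+h}-\nabla P\|_2\le\|\RR_m\|_2$. Therefore
\begin{equation}\label{e.peano}
|\bar A(p+h)-\Pi_p(h)|\le C|h|^{m+\gamma},\qquad \Pi_p(h):=\E\Big[\int_\square G\Big],
\end{equation}
and $\Pi_p$ is a polynomial of degree at most $m$ with bounded coefficients.

\emph{Step 3. Conclusion.} By~\eqref{e.peano}, the polynomials $\Pi_p(\cdot-p)$ and $\Pi_{p'}(\cdot-p')$ differ by $O(|p-p'|^{m+\gamma})$ on the ball of radius $|p-p'|\le\frac12$ around $p$. Their $j$th derivatives thus differ there by $O(|p-p'|^{m+\gamma-j})$. It follows that $D^j\bar A(p)=D^j\Pi_p(0)$ for $j\le m$, and that $D^m\bar A$ is $\gamma$-H\"older.

If $m=1$, the constant in~\eqref{e.peano} does not depend on $p$, because~\eqref{e.IH} was not used. If Theorem~\ref{t.lip} holds at order $m$, then $\|\nabla w_m\|_{q_0}\le C|h|^m$, and we may use~\eqref{e.rem} with $\delta=2$ and $\gamma=1$.
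\end{proof}

\section{Homogenization of the linearized equations}\label{s.hom}

We continue to assume~\eqref{e.IH}, and prove Theorem~\ref{t.hom} for $n=m$. The main step is to show that closeness of two jets passes from one order to the next.

\begin{lemma}\label{l.transfer}
Let $V\Subset U$ be bounded Lipschitz domains and $\delta\in(0,\frac12]$. There are $\alpha>0$ and a minimal scale $\X$ such that the following holds for $R\ge\X$, $\eta\ge1/R$ and $t\ge0$. Let $(u,w_1,\dots,w_{m-1})$ be a jet and $(\bar u,\bar w_1,\dots,\bar w_{m-1})$ a homogenized jet in $RU$. Suppose that, in the norm $\|\cdot\|_{2,RU}$ and for $k<m$,
\[
\|\nabla u\|+\|\nabla\bar u\|\le\M,\quad\|u-\bar u\|\le\eta R,\quad
\|\nabla w_k\|+\|\nabla\bar w_k\|\le t^k,\quad\|w_k-\bar w_k\|\le\eta Rt^k .
\]
Let $w_m,\bar w_m\in g+H^1_0(RV)$ complete them to $m$-jets in $RV$, where $\|\nabla g\|_{2+\delta,RV}\le t^m$. Then
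\[
\|\nabla w_m\|_{2,RV}+\|\nabla\bar w_m\|_{2,RV}\le Ct^m,\qquad\|w_m-\bar w_m\|_{2,RV}\le C\eta^\alpha Rt^m .
\]
If $m=1$, we may also take $V=U$, provided that $u-\bar u\in H^1_0(RU)$ and $\|\nabla u\|_{2+\delta,RU}\le\M$.
\end{lemma}

\begin{proof}
By homogeneity we may assume $t=1$. We decrease $\delta$ so that the Meyers estimates apply. Unlabeled norms are taken over $RV$. We first treat the case $V\Subset U$.

\emph{Step 1. Bounds.} Fix $V\Subset V'\Subset U$. By the interior Meyers estimate, \eqref{e.IH} and Lemma~\ref{l.schauder}, for $k<m$,
\begin{equation}\label{e.bounds}
\|\nabla u\|_{2+\delta,RV'}+\|\nabla w_k\|_{q_0,RV'}+\|\nabla\bar u\|_{L^\infty(RV')}+\|\nabla\bar w_k\|_{L^\infty(RV')}\le C .
\end{equation}
The global Meyers estimate then gives $\|\nabla w_m\|_{2+\delta}+\|\nabla\bar w_m\|_{2+\delta}\le C$. This proves the first claim. It also proves the second when $\eta\ge1$, so we assume $\eta<1$.

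\emph{Step 2. Comparison with exact solutions.} For $s\in(0,1]$, set
\[
P:=u+\sum_{k=1}^ms^kw_k,\qquad\bar P:=\bar u+\sum_{k=1}^ms^k\bar w_k .
\]
In $RV$, let $y$ solve~\eqref{e.pde} with boundary values $P$. Let $\hat y$ and $\bar y$ solve~\eqref{e.hom} with boundary values $P$ and $\bar P$, respectively. We apply the energy estimate to~\eqref{e.id1} and to its homogenized version, and use~\eqref{e.rem} and Proposition~\ref{p.Lbar}. This gives, for some $\gamma>0$,
\[
\|P-y\|_2+\|\bar y-\bar P\|_2\le CRs^{m+\gamma}.
\]
Since $\|\nabla P\|_{2+\delta}\le C$, (AS1) gives $\|y-\hat y\|_2\le C\eta^\alpha R$.

\emph{Step 3. The boundary values.} Let
\[
\zeta:=u-\bar u+\sum_{k=1}^{m-1}s^k(w_k-\bar w_k).
\]
Because $w_m-\bar w_m\in H^1_0(RV)$, the function $\hat y-\bar y$ has boundary values $\zeta$. By the maximum principle, $|\hat y-\bar y|\le\|\zeta\|_{L^\infty(RV)}$. The De Giorgi--Nash estimate for $u$, together with~\eqref{e.bounds} and Morrey's inequality, shows that $x\mapsto R^{-1}\zeta(Rx)$ has bounded H\"older seminorm in a fixed neighborhood of $\overline V$. Its $L^2$ norm is at most $C\eta$. By interpolation, $\|\zeta\|_{L^\infty(RV)}\le C\eta^\alpha R$.

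\emph{Step 4. Conclusion.} We have
\[
s^m(w_m-\bar w_m)=(P-y)+(y-\hat y)+(\hat y-\bar y)+(\bar y-\bar P)-\zeta .
\]
Hence $\|w_m-\bar w_m\|_2\le CR(s^\gamma+s^{-m}\eta^\alpha)$, and we choose $s=\eta^{\alpha/(m+\gamma)}$.

If $m=1$ and $V=U$, the bounds~\eqref{e.bounds} are not needed, since $F_1=0$ and Lemma~\ref{l.rem} holds uniformly in $p$. Neither is Step~3, since $\zeta=u-\bar u\in H^1_0(RU)$ gives $\hat y=\bar y$, and $\|\zeta\|_2\le\eta R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t.hom} for $n=m$]
Put $R:=1/\ep$ and rescale each function $z$ to $Rz(\cdot/R)$, dropping the superscript $\ep$. Let $t_k:=\sum_{j=1}^k\|\nabla g_j\|_{2+\delta,RU_j}^{1/j}$. We claim that, for $R\ge\X$ and $k\le m$,
\begin{equation}\label{e.hom.large}
\|\nabla w_k\|_{2,RU_k}+\|\nabla\bar w_k\|_{2,RU_k}\le Ct_k^k,\qquad\|w_k-\bar w_k\|_{2,RU_k}\le CR^{1-\alpha}t_k^k .
\end{equation}
For $k=1$, this follows from (AS1), the global Meyers estimate for $u$ (after decreasing $\delta$), and the last assertion of Lemma~\ref{l.transfer}. For $k\ge2$, it follows inductively from the same lemma at order $k$, with $U=U_{k-1}$, $V=U_k$ and $\eta=CR^{-\alpha}$.

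For $1\le R\le\X$, we alternate Lemma~\ref{l.schauder} with the energy estimate to get $\|\nabla w_k\|_{2,RU_k}+\|\nabla\bar w_k\|_{2,RU_k}\le CR^Qt_k^k$, with $Q=Q(\data)$. Thus, for every $R\ge1$,
\[
R^{-1}\|w_k-\bar w_k\|_{2,RU_k}\le C\X^{Q+1}R^{-\alpha}t_k^k .
\]
This is the $L^2$ estimate, and it implies the $H^{-1}$ estimate for the gradients. The exponent $\sigma$ depends only on the data, because Theorem~\ref{t.lip} was used only with $q=q_0$.
\end{proof}

\section{Large-scale $C^{0,1}$ estimates for linearized solutions and errors}\label{s.lip}

Still assuming~\eqref{e.IH}, we prove Theorem~\ref{t.lip} at order $m$. For a variation $f$, write $E_r:=[f-\ell_{\p_r(f)}]_r$.

\subsection{Approximation by smooth functions}

\begin{lemma}\label{l.approx}
There are $\alpha,\beta>0$ and a minimal scale $\X$ such that every variation $f$ of order $m$ in $B_\rho$, with $\rho\ge\X$, satisfies
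\[
E_r\le C\Big(\Big(\frac r\rho\Big)^\beta+\Big(\frac\rho r\Big)^{1+d/2}\rho^{-\alpha}\Big)T_\rho(f)\qquad\text{for }0<r\le\rho .
\]
\end{lemma}

\begin{proof}
Let $t^m:=T_\rho(f)$. The claim is trivial for $r\ge\rho/8$. For smaller $r$ it suffices to find $\bar f$ such that, with the H\"older norm of Appendix~\ref{a.det},
\begin{equation}\label{e.fbar}
[f-\bar f]_{\rho/4}\le C\rho^{-\alpha}t^m,\qquad|\nabla\bar f|_{\beta,\rho/8}\le Ct^m .
\end{equation}

By~\eqref{e.IH}, $\|\nabla w_k\|_{q_0,B_{3\rho/4}}\le Ct^k$ for $k<m$. By~\eqref{e.lin}, or by~\eqref{e.id1} at order $m-1$, the function $f$ solves an equation $-\nabla\cdot(\b\nabla f)=\nabla\cdot G$ with $|G|\le C\sum_{k<m}|\nabla w_k|^{m/k}$. The interior Meyers estimate gives $\|\nabla f\|_{2+\delta,B_{\rho/2}}\le Ct^m$, and it bounds $\nabla u$ and $\nabla v$ by $C$ in the same norm.

Apply~\eqref{e.hom.large} with $R=\rho$, $U_k=B_{1/4+1/(4k)}$, and boundary values $u,w_1,\dots,w_{m-1},f$. The heterogeneous solutions are $u,w_1,\dots,w_{m-1}$ and a function $w^*\in f+H^1_0(\rho U_m)$. The homogenized solutions $\bar u,\bar w_1,\dots,\bar w_m$ satisfy $[\bar w_k]_{\rho/4}\le Ct^k$, and
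\[
[w^*-\bar w_m]_{\rho/4}\le C\rho^{-\alpha}t^m,\qquad[w_k-\bar w_k]_{\rho/4}\le C\rho^{-\alpha}t^k\quad(k<m).
\]
By Lemma~\ref{l.schauder}, $|\nabla\bar w_m|_{\beta,\rho/8}\le Ct^m$. There are three cases.

If $f=w_m$, then $w^*=f$, and we take $\bar f=\bar w_m$.

If $f=\xi_{m-1}$ and $t^m\le\rho^{-\alpha/2}$, then~\eqref{e.id2}, \eqref{e.rem} and the energy estimate give $[f-w^*]_{\rho/4}\le Ct^{m+\gamma}\le C\rho^{-\alpha\gamma/(2m)}t^m$. Again we take $\bar f=\bar w_m$.

If $f=\xi_{m-1}$ and $t^m>\rho^{-\alpha/2}$, we homogenize term by term. Let $\bar v$ solve~\eqref{e.hom} in $B_{\rho/2}$ with boundary values $v$, and take $\bar f:=\bar v-\bar u-\sum_{k<m}\bar w_k$. By (AS1) and the bounds above,
\[
[f-\bar f]_{\rho/4}\le C\rho^{-\alpha}(1+t^{m-1})\le C\rho^{-\alpha/2}t^m .
\]
So $\bar f$ is a homogenized variation with $T_{\rho/4}(\bar f)\le Ct^m$, and Lemma~\ref{l.schauder} gives the second part of~\eqref{e.fbar}.
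\end{proof}

\subsection{Summing over scales}

\begin{proposition}\label{p.lip}
There are $\beta>0$ and a minimal scale $\X$ such that every variation $f$ of order $m$ in $B_R$ satisfies, for $\X\le r\le r'\le R$,
\begin{equation}\label{e.lip}
T_r(f)\le C\,T_R(f),\qquad[f-\ell_{\p_r(f)}]_{r'}\le C\Big(\Big(\frac{r'}R\Big)^\beta+r^{-\beta}\Big)T_R(f).
\end{equation}
\end{proposition}

\begin{proof}
Let $K:=\sup_{\X\le r\le R}T_r(f)$; we may assume it is finite. By (AS2), $f$ is a variation with bound $C$ in $B_\rho$ for every $\rho\in[\X,R]$. Apply Lemma~\ref{l.approx} with $\rho:=\min\{R,r^{1+\alpha/(d+2)}\}$. After decreasing $\beta$, we get
\[
E_r\le CK\big((r/R)^\beta+r^{-\beta}\big),\qquad\X\le r\le R .
\]
We have $|\p_r(f)-\p_{r'}(f)|\le CE_{r'}$ when $r\le r'\le2r$. Summing over dyadic scales gives, for all $\X\le r\le r'\le R$,
\begin{equation}\label{e.sum}
E_r+E_{r'}+|\p_r(f)-\p_{r'}(f)|\le CK\big((r'/R)^\beta+r^{-\beta}\big).
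\end{equation}
Let $\theta\in(0,1)$. For $\X\le r\le\theta R$, we take $r'=\theta R$ and obtain $[f]_r\le C[f]_{\theta R}+CK(\theta^\beta+\X^{-\beta})$. For $r\ge\theta R$, we have $[f]_r\le C_\theta[f]_R$. By~\eqref{e.IH}, $T_r(f)\le[f]_r+CT_R(f)$. Altogether,
\[
K\le C_\theta T_R(f)+CK(\theta^\beta+\X^{-\beta}).
\]
Taking $\theta$ small and $\X$ large, we get $K\le CT_R(f)$. Both claims now follow, the second from~\eqref{e.sum}.
\end{proof}

\subsection{From $L^2$ to $L^q$}\label{ss.Lq}

Fix $q$. By Proposition~\ref{p.lip} and (AS2), it suffices to prove Theorem~\ref{t.lip} for $r=R/2$. Let $\M'$ be a large constant. For $\rho\ge2\sqrt d$, let $Z_\rho$ be the smallest number such that
\[
\|\nabla f\|_{L^\infty(\square)}\le Z_\rho\,T_\rho(f)
\]
for all variations of order $m$ in $B_\rho$ with bound $\M'$. It depends only on the restriction of $L$ to $B_\rho$. It is also measurable. Indeed, by the compactness provided by Lemma~\ref{l.schauder}, the supremum of $\|\nabla f\|_{L^\infty(\square)}$ over variations with $T_\rho(f)\le t$ is upper semicontinuous under locally uniform convergence of $A$, and it suffices to consider rational $t$.

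Let $\X\ge2\sqrt d$ be a minimal scale for Proposition~\ref{p.lip} and (AS2) with bound $\M'$. Using these to descend to the scale $\min\{\X,\rho\}$, and then Lemma~\ref{l.schauder}, we find
\[
Z_\rho\le C\min\{\X,\rho\}^Q .
\]
Hence $\E[Z_\rho^q]\le C$ and $Z_\rho^q\le C\rho^{Qq}$.

For large $j$, take $\rho=2^{j\theta}$ with $\theta:=1/(d+2Qq)$. Split $\Zd\cap[-2^j,2^j]^d$ into residue classes modulo $\lceil2\rho+1\rceil$. By (P1), the variables $Z_\rho\circ\tau_z$ in each class are independent. By Hoeffding's inequality, the average of their $q$th powers exceeds $\E[Z_\rho^q]+1$ with probability at most
\[
\exp\big(-c(2^j/\rho)^d\rho^{-2Qq}\big)\le\exp(-c2^j).
\]
A union bound over classes and over $j$, together with~\eqref{e.union}, gives a minimal scale $\X'$ such that, whenever $2^j\ge\X'$,
\[
2^{-jd}\sum_{z\in\Zd\cap B_{2^j}}(Z_\rho\circ\tau_z)^q\le C,\qquad\max_{z\in\Zd\cap B_{2^j}}\X\circ\tau_z\le\rho\le 2^{j-3} .
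\]

Now let $f$ be a variation in $B_R$ with bound $\M$, where $R\ge\X'$ and $2^{j-1}<R\le2^j$. For $z\in\Zd\cap B_{3R/4}$, apply (AS2) and Proposition~\ref{p.lip} in $B_{R/4}(z)$. They show that $f$ is a variation in $B_\rho(z)$ of size at most $CT_R(f)$, with a bound depending only on $\M$ and the data. We take this bound as $\M'$, and increase $\X$ to cover this application as well. Then
\[
\|\nabla f\|_{L^\infty(z+\square)}\le C(Z_\rho\circ\tau_z)\,T_R(f).
\]
Summing $q$th powers over $z$ gives $\|\nabla f\|_{q,B_{R/2}}\le CT_R(f)$.

This closes the induction and proves Theorems~\ref{t.hom} and~\ref{t.lip}. Theorem~\ref{t.Lbar} is the last assertion of Proposition~\ref{p.Lbar} with $m=\N+1$. From now on, the results of Sections~\ref{s.Lbar}--\ref{s.lip} are available at all orders $m\le\N+1$.

\section{The size of the linearization errors}

\begin{proof}[Proof of Corollary~\ref{c.err}]
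Let $t:=\|\nabla\xi_0\|_{2,RU_0}$. Suppose that $\|\nabla\xi_{m-1}\|_{2,RU_{m-1}}\le Ct^m$ and $\|\nabla w_k\|_{2,RU_k}\le Ct^k$ for $k<m$, which is true for $m=1$. By Theorem~\ref{t.lip}, the same bounds hold in the norm $\|\cdot\|_{q_0,RU_m}$. The energy estimate gives $\|\nabla w_m\|_{2,RU_m}\le Ct^m$. By~\eqref{e.id2}, the function $\xi_m=\xi_{m-1}-w_m\in H^1_0(RU_m)$ solves $-\nabla\cdot(\a\nabla\xi_m)=\nabla\cdot\RR_m$. Hence $\|\nabla\xi_m\|_{2,RU_m}\le Ct^{m+1}$, by~\eqref{e.rem} with $\gamma=1$.
\end{proof}

\section{Liouville theorems and Taylor expansions}

In this section we prove Theorem~\ref{t.high}. Once $\X$ dominates the earlier minimal scales, the argument is deterministic. We increase $\X$ by a constant finitely many times, and no constant $C$ depends on this choice. Unless stated otherwise, functions are taken modulo constants.

\subsection{The correctors}\label{ss.corr}

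Let $|p|\le\M$, and let $y_R$ solve~\eqref{e.pde} in $B_R$ with boundary values $\ell_p$. By (AS1), $[y_R-\ell_p]_R\le CR^{-\alpha}$. Proposition~\ref{p.lip} with $m=1$ then gives $[y_{2R}-y_R]_r\le CR^{-\alpha}$ for $\X\le r\le R$. Summing over dyadic $R$, we obtain in the limit an entire solution $u_p$ with
\begin{equation}\label{e.corr}
[u_p-\ell_p]_r\le Cr^{-\alpha},\qquad r\ge\X .
\end{equation}
Next, apply~\eqref{e.lip} to the difference of two entire solutions and let $R\to\infty$. The first inequality shows that $u_p$ is the only solution with $[u_p-\ell_p]_R\to0$. So it agrees almost surely with the stationary solution of Section~\ref{s.Lbar}. For $|p|,|p'|\le\M$ and $r\ge\X$, we also obtain
\begin{equation}\label{e.corr2}
[u_p-u_{p'}]_r\le C|p-p'|,\qquad|p-p'-\p_\X(u_p-u_{p'})|\le\tfrac12|p-p'| .
\end{equation}
The last bound comes from the second inequality in~\eqref{e.lip}, with $r=\X$ large and $r'\to\infty$.

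\subsection{The equation linearized around a corrector}

Fix $|p|\le\M$, and put $\a:=DA(\nabla u_p,x)$ and $\bar\a:=D\bar A(p)$. By~\eqref{e.corr}, Lemma~\ref{l.transfer} applies with $m=1$ to $u_p$ and $\ell_p$. Thus, if $r\ge\X$, and $z$ is $\a$-harmonic and $\bar z$ is $\bar\a$-harmonic in $B_r$ with the same boundary values $g$, then
\begin{equation}\label{e.harm}
[z-\bar z]_r\le Cr^{-\alpha}\|\nabla g\|_{2+\delta,B_r}.
\end{equation}
Let $\HH_k$ be the space of $\bar\a$-harmonic polynomials of degree at most $k$, modulo constants. We will often use that $[\psi]_{r'}\le C(r'/r)^{k-1}[\psi]_r$ for $\psi\in\HH_k$ and $r\le r'$. We will also use that each homogeneous part of $\psi$ lies in $\HH_k$ and has norm $[\cdot]_r$ at most $C[\psi]_r$.

\begin{lemma}\label{l.linear}
There is a linear map $J$ from $\HH_{\N+2}$ to the entire $\a$-harmonic functions with the following properties, for $0\le k\le\N+2$ and $\lambda\in(k-1,k)$. Here $C$ and the lower bound on $\X$ may depend on $\lambda$.
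\begin{itemize}
\item[(a)] For $\psi\in\HH_k$ and $r\ge\X$, we have $[J\psi-\psi]_r\le Cr^{-\alpha}[\psi]_r\le\frac12[\psi]_r$.
\item[(b)] Let $R\ge\X$ and $[f]_R\le K$. Suppose that for each $r\in[\X,R]$ there is an $\a$-harmonic $z$ in $B_r$ with $[f-z]_r\le K(r/R)^\lambda$. Then there is $\psi\in\HH_k$ with $[f-J\psi]_r\le CK(r/R)^\lambda$ for all $r\in[\X,R]$.
\item[(c)] Let $\bar w,F\in L^2_\loc(\Rd)$. Suppose that for each $r\ge\X$ the equation $-\nabla\cdot(\a\nabla z)=\nabla\cdot F$ has a solution $z_r$ in $B_r$ with $[z_r-\bar w]_r\le Kr^\lambda$. Then it has an entire solution $z$ with $[z-\bar w]_r\le CKr^\lambda$ for all $r\ge\X$.
\end{itemize}
\end{lemma}

\begin{proof}
We construct $J$ by induction on the degree. Statement (a)$_0$ is trivial.

\emph{Step 1. (a)$_k$ implies (b)$_k$.} Let $e(r):=\min_{\psi\in\HH_k}[f-J\psi]_r$, attained at $\psi_r$, and let $b:=e(r)+K(r/R)^\lambda$. Let $\theta\le\frac14$ and $\theta r\ge\X$. The $\a$-harmonic function $z-J\psi_r$ satisfies $[z-J\psi_r]_r\le b$. By the Meyers estimate and~\eqref{e.harm}, it is within $Cr^{-\alpha}b$ of an $\bar\a$-harmonic function $\bar z$, in the norm $[\cdot]_{r/2}$. The Taylor polynomial $\psi\in\HH_k$ of $\bar z$ satisfies $[\bar z-\psi]_{\theta r}\le C\theta^kb$ and $[\psi]_{\theta r}\le Cb$. Testing $e(\theta r)$ with $\psi_r+\psi$ and using (a), we get
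\[
e(\theta r)\le\big(C\theta^k+C_\theta\X^{-\alpha}\big)b+C_\theta K(r/R)^\lambda .
\]
Since $\lambda<k$, we can choose $\theta$ and then $\X$ so that the bracket is at most $\frac12\theta^\lambda$. Iterating, $e(r)\le CK(r/R)^\lambda$ for $r\in[\X,R]$.

By (a), it follows that $[\psi_r-\psi_{r'}]_r\le CK(r/R)^\lambda$ for $r\le r'\le\min\{2r,R\}$. Summing over dyadic $\rho\in[\X,r]$ and using $\lambda>k-1$,
\[
[\psi_\X-\psi_r]_r\le CK\sum_\rho(r/\rho)^{k-1}(\rho/R)^\lambda\le CK(r/R)^\lambda .
\]
So $\psi_\X$ has the required property.

\emph{Step 2. (b)$_k$ implies (c)$_k$.} Apply (b) to $f=z_R-\bar w$, with $z=z_R-z_r$ and with $KR^\lambda$ in place of $K$. We get $\psi^R\in\HH_k$ such that $[z_R-J\psi^R-\bar w]_r\le CKr^\lambda$ for $r\in[\X,R]$. By the Caccioppoli inequality, $z_R-J\psi^R$ converges weakly in $H^1_\loc$ along a sequence $R\to\infty$. The limit is the desired solution.

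\emph{Step 3. (c)$_k$ implies (a)$_{k+1}$.} Let $\psi\in\HH_{k+1}$ be homogeneous of degree $k+1$. By~\eqref{e.harm}, the hypothesis of (c) holds with $F=0$, $\bar w=\psi$, $\lambda=k-\alpha$ and $K=C[\psi]_1$. Let $J\psi$ be the resulting solution. Do this for a basis of such polynomials that is orthonormal for $[\cdot]_1$, and extend by linearity.
\end{proof}

The lemma contains a Liouville theorem. Suppose that $z$ is entire and $\a$-harmonic, with $[z]_R=o(R^k)$ for some $k\le\N+1$. Apply (b) with degree $k+1$ and $\lambda=k+\frac12$, and let $R\to\infty$. On each ball, $z$ then belongs to the finite-dimensional space $J\HH_{k+1}$. By (a), $J$ is injective on $B_\X$, so $z=J\psi$ in $\Rd$ for a single $\psi$. By (a) and the growth of $z$, we have $\psi\in\HH_k$.

\subsection{Proof of Theorem~\ref{t.high}(i) and (ii)}\label{ss.liouville}

Given polynomials $\bar w_k$, put $t_k:=\sum_{j=1}^k[\bar w_j]_\X^{1/j}$. We will prove that
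\begin{equation}\label{e.close}
[w_k-\bar w_k]_r\le Cr^{-\alpha}(t_kr/\X)^k,\qquad r\ge\X .
\end{equation}
This suffices. Indeed, choose the additive constant of the function being constructed so that $w_k-\bar w_k$ has mean zero on $B_\X$. Summing~\eqref{e.close} over dyadic scales then gives~\eqref{e.liouville}.

\emph{Step 1. Extension by one order.} Let $m\le\N+1$ and $(\bar w_1,\dots,\bar w_m)\in\bar\W^p_m$. Suppose that $(w_1,\dots,w_{m-1})\in\W^p_{m-1}$ satisfies~\eqref{e.close} for $k<m$. We claim that it extends to an element of $\W^p_m$ satisfying~\eqref{e.close} for $k=m$, with a smaller $\alpha$.

For $r\ge\X$, the gradients of $\bar w_k$ ($k\le m$) are bounded by $C(t_mr/\X)^k$ in $B_{2r}$. By Theorem~\ref{t.lip}, those of $w_k$ ($k<m$) obey the same bound in $\|\cdot\|_{2,B_{2r}}$. Apply Lemma~\ref{l.transfer} with $V=B_1$, $U=B_2$, $R=r$, $g=\bar w_m$, $t=Ct_mr/\X$ and $\eta=Cr^{-\alpha}$. It gives a solution $z_r$ of the $m$th linearized equation in $B_r$ with $[z_r-\bar w_m]_r\le Cr^{-\alpha}(t_mr/\X)^m$. Lemma~\ref{l.linear}(c), with $\lambda=m-\alpha$, now provides $w_m$. It has the growth required in $\W^p_m$, by Theorem~\ref{t.lip}. Induction on $m$ proves (ii).

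\emph{Step 2. A particular solution.} Let $(w_1,\dots,w_{m-1})$ and $(\bar w_1,\dots,\bar w_{m-1})$ satisfy~\eqref{e.close}, where $m\le\N+1$. The right side of the $m$th homogenized equation is a polynomial of degree at most $m-1$. The operator $\nabla\cdot\bar\a\nabla$ maps the polynomials of degree at most $m+1$ onto those of degree at most $m-1$. By scaling, there is therefore a polynomial solution $\bar w'$ with $[\bar w']_\X\le Ct_{m-1}^m$. By Step~1, there is $w'$ with $(w_1,\dots,w_{m-1},w')\in\W^p_m$ and
\begin{equation}\label{e.particular}
[w']_r+r^\alpha[w'-\bar w']_r\le C(t_{m-1}r/\X)^m,\qquad r\ge\X .
\end{equation}

\emph{Step 3. Proof of (i).} Let $(w_1,\dots,w_m)\in\W^p_m$ with $m\le\N$, and suppose that $\bar w_1,\dots,\bar w_{m-1}$ have been found. The function $w_m-w'$ is $\a$-harmonic and $[w_m-w']_R=o(R^{m+1})$. Hence it equals $J\psi$ for some $\psi\in\HH_{m+1}$. Set $\bar w_m:=\bar w'+\psi$. Then $[\psi]_\X\le Ct_m^m$, and~\eqref{e.close} for $k=m$ follows from~\eqref{e.particular} and Lemma~\ref{l.linear}(a). \qed

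\smallskip

For use below, note that~\eqref{e.close} at $r=\X$ gives $t_k\le\sum_{j\le k}[w_j]_\X^{1/j}+C\X^{-\alpha/k}t_k$. For large $\X$, therefore,
\begin{equation}\label{e.tk}
t_k\le2\sum_{j=1}^k[w_j]_\X^{1/j}.
\end{equation}

\subsection{Proof of Theorem~\ref{t.high}(iii)}

Let $\pi_k$ be the orthogonal projection onto $\HH_k$ for the Hilbert norm $[\cdot]_\X$. By Lemma~\ref{l.linear}(a), $\pi_kJ$ is invertible on $\HH_k$, and its inverse has norm at most $2$. We will choose the expansion of $v$ so that $\pi_{k+1}\xi_k=0$ for each $k$.

\emph{Step 1. The slope.} By (AS2), $|\p_\X(v)|\le\M_1$ for a constant $\M_1\ge\M$. We use the preceding subsections with $\M_1+1$ in place of $\M$. By~\eqref{e.corr} and~\eqref{e.corr2}, the map $p\mapsto\p_\X(v)+p-\p_\X(u_p)$ is a contraction of $\overline B_{\M_1+1}$. Let $p$ be its fixed point. Then $\xi_0=v-u_p$ satisfies $\p_\X(\xi_0)=0$, that is, $\pi_1\xi_0=0$.

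For $|p'|\le\M$, \eqref{e.corr2} and Proposition~\ref{p.lip} give
\[
|p-p'|\le2|\p_\X(u_p-u_{p'})|=2|\p_\X(v-u_{p'})|\le C[v-u_{p'}]_R .
\]
Using~\eqref{e.corr2} again,
\begin{equation}\label{e.xi0}
[\xi_0]_R\le C\inf_{|p'|\le\M}[v-u_{p'}]_R\le C .
\end{equation}
Since $\p_\X(\xi_0)=0$, the second inequality in~\eqref{e.lip} gives $[\xi_0]_{\theta\rho}\le C(\theta^\beta+\X^{-\beta})[\xi_0]_\rho$ whenever $\X\le\theta\rho\le\rho\le R$. Choose $\theta$ and then $\X$ so that this factor is at most $\theta^{\beta/2}$. Iterating and renaming $\beta$, we get
\begin{equation}\label{e.xi0decay}
[\xi_0]_r\le C(r/R)^\beta,\qquad\X\le r\le R .
\end{equation}

\emph{Step 2. The induction hypothesis.} Put $S_k:=\sum_{i=0}^k[\xi_i]_R^{1/(i+1)}$. Suppose that, for some $0\le k\le n$, we have found $(w_1,\dots,w_k)\in\W^p_k$ with
\begin{equation}\label{e.indk}
\pi_{k+1}\xi_k=0,\qquad S_k^{k+1}\le C[\xi_0]_R,\qquad[w_j]_r\le C(S_kr/R)^j\quad(j\le k,\ r\ge\X).
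\end{equation}
This holds for $k=0$. By (i), \eqref{e.particular} and~\eqref{e.tk}, there is $w'$ with $(w_1,\dots,w_k,w')\in\W^p_{k+1}$ and
\[
[w']_r\le C(S_kr/R)^{k+1},\qquad r\ge\X .
\]
We set $f:=\xi_k-w'$. By~\eqref{e.id2}, $-\nabla\cdot(\a\nabla f)=\nabla\cdot\RR_{k+1}$.

\emph{Step 3. Decay of $\xi_k$.} We claim that
\begin{equation}\label{e.decay}
K:=S_k^{k+1}+\sup_{\X\le r\le R}(R/r)^{k+1}[\xi_k]_r\le CS_k^{k+1}.
\end{equation}
By~\eqref{e.indk}, $T_r(\xi_k)\le CK(r/R)^{k+1}$. By~\eqref{e.xi0}--\eqref{e.indk}, also $T_r(\xi_k)\le C(r/R)^\beta$. Put $\mu:=\beta/(k+1)$ and $\lambda:=k+1+\mu$. Theorem~\ref{t.lip} and~\eqref{e.rem} with $\gamma=1$ give, for $\X\le r\le R/2$,
\[
\|\RR_{k+1}\|_{2,B_r}\le C\,T_{2r}(\xi_k)^{1+\frac1{k+1}}\le CK(r/R)^\lambda .
\]
Hence the $\a$-harmonic function $z$ in $B_r$ with boundary values $f$ satisfies $[f-z]_r\le CK(r/R)^\lambda$.

Let $\theta\le\frac12$ and suppose that $\theta R\ge\X$. Put $K':=C_\theta S_k^{k+1}+C\theta^\mu K$, with constants large enough that $[f]_{\theta R}+CK\theta^\lambda\le\theta^{k+1}K'$. Lemma~\ref{l.linear}(b) in $B_{\theta R}$ gives $\psi\in\HH_{k+2}$ with
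\[
[f-J\psi]_r\le CK'(r/R)^{k+1},\qquad\X\le r\le\theta R .
\]
Taking $r=\theta R$ shows that $[\psi]_{\theta R}\le C\theta^{k+1}K'$. Write $\psi=\psi'+\psi''$, with $\psi'\in\HH_{k+1}$ and $\psi''$ homogeneous of degree $k+2$. Then $[J\psi'']_r\le CK'(r/R)^{k+1}$, and therefore
\[
[\xi_k-J\psi']_r\le CK'(r/R)^{k+1},\qquad\X\le r\le\theta R .
\]
Since $\pi_{k+1}\xi_k=0$, we have $[\psi']_\X\le2[\xi_k-J\psi']_\X$. Thus $[J\psi']_r\le C(r/\X)^k[\psi']_\X\le CK'(r/R)^{k+1}$.

We have shown that $[\xi_k]_r\le CK'(r/R)^{k+1}$ for $\X\le r\le\theta R$. For $r\ge\theta R$, simply $[\xi_k]_r\le C_\theta S_k^{k+1}$. Hence $K\le C_\theta S_k^{k+1}+C\theta^\mu K$, and a small $\theta$ gives~\eqref{e.decay}.

\emph{Step 4. The next term.} If $k<n$, choose $\psi\in\HH_{k+2}$ with $\pi_{k+2}J\psi=\pi_{k+2}f$, and set $w_{k+1}:=w'+J\psi$. Then $\pi_{k+2}\xi_{k+1}=0$. By~\eqref{e.decay}, $[\psi]_\X\le2[f]_\X\le C(S_k\X/R)^{k+1}$, and so
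\[
[w_{k+1}]_r\le C(S_kr/R)^{k+1},\qquad r\ge\X .
\]
In particular $[\xi_{k+1}]_R\le CS_k^{k+1}$. Since $S_k\le C$, this gives $S_{k+1}^{k+2}\le CS_k^{k+1}$. Thus~\eqref{e.indk} holds for $k+1$.

\emph{Step 5. Conclusion.} By Theorem~\ref{t.lip}, \eqref{e.indk} and~\eqref{e.decay}, for $k\le n$ and $\X\le r\le R/2$,
\[
\|\nabla\xi_k\|_{2,B_r}\le CT_{2r}(\xi_k)\le C(S_kr/R)^{k+1}.
\]
This implies~\eqref{e.taylor1}, because $S_i\le S_k$ for $i\le k$. It implies~\eqref{e.taylor2} by~\eqref{e.xi0} and~\eqref{e.indk}. \qed

\appendix

\section{A deterministic Schauder estimate}\label{a.det}

We use the scale-invariant H\"older norm
\[
|G|_{\beta,r}:=\sup_{B_r}|G|+r^\beta\sup_{x,y\in B_r}\frac{|G(x)-G(y)|}{|x-y|^\beta}.
\]

\begin{lemma}\label{l.schauder}
Let $1\le m\le\N+1$. There are $\beta>0$ and $Q<\infty$, depending only on the data, such that every variation $f$ of order $m$ in a ball $B_r$ satisfies
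\[
|\nabla u|_{\beta,r/2}\le C(1+r)^Q,\qquad|\nabla f|_{\beta,r/2}\le C(1+r)^Q\,T_r(f).
\]
If $\bar A\in C^{m,\gamma}_\loc$, the same holds for homogenized variations, with $Q=0$ and with $\beta$ depending also on $\gamma$.
\end{lemma}

\begin{proof}
By scaling we may assume $r\ge1$. We shrink the ball finitely many times, from $B_r$ to $B_{r/2}$, and write $|\cdot|_\beta$ for the norm on the current ball. Let $t^m:=T_r(f)$.

The classical $C^{1,\beta}$ estimate for~\eqref{e.pde} states that $\|\nabla u\|_{C^{0,\beta}(B_1)}\le C(1+\|\nabla u\|_{L^2(B_2)})$. It follows from the De Giorgi--Nash estimate for $\partial_iu$; see~\cite[Chapter~4]{LU}. With the Caccioppoli inequality, it gives $|\nabla u|_\beta+|\nabla v|_\beta\le Cr^Q$.

Next, if $-\nabla\cdot(\b\nabla z)=\nabla\cdot G$ with $|\b|_\beta\le\kappa$, then on a smaller ball
\begin{equation}\label{e.schauder}
|\nabla z|_\beta\le C\kappa^Q\big([z]_r+|G|_\beta\big).
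\end{equation}
This is the usual Schauder estimate, applied in balls of radius $cr\kappa^{-1/\beta}$. Applying~\eqref{e.schauder} successively to~\eqref{e.lin} gives $|\nabla w_k|_\beta\le Cr^Qt^k$. This proves the lemma for $f=w_m$. Adding up the terms, it also proves it for $f=\xi_{m-1}$ when $t\ge1$.

Suppose that $f=\xi_{m-1}$ and $t\le1$. We use~\eqref{e.id1} at order $m-1$, where $|\b|_\beta\le Cr^Q$. With $P(s):=u+\sum_{k<m}s^kw_k$, Taylor's formula reads
\[
\RR_{m-1}=\int_0^1\frac{(1-s)^{m-1}}{(m-1)!}\,\partial_s^m\big(A(\nabla P(s),x)\big)\,ds .
\]
The integrand is a combination, with bounded coefficients, of terms $D^jA(\nabla P(s),x)[\nabla w_{i_1},\dots,\nabla w_{i_j}]$ with $j\le m$ and $i_1+\dots+i_j\ge m$. Hence $|\RR_{m-1}|_\beta\le Cr^Qt^m$, and~\eqref{e.schauder} completes the proof.

The homogenized equations are scale invariant, so we may take $r=1$. The same argument then applies, with $\beta$ decreased each time we compose with $D^m\bar A$.
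\end{proof}

\begin{thebibliography}{99}

\bibitem{AFK1} S.~Armstrong, S.~J. Ferguson and T.~Kuusi. Homogenization, linearization, and large-scale regularity for nonlinear elliptic equations. \emph{Comm. Pure Appl. Math.} 74 (2021), 286--365.

\bibitem{AFK2} S.~Armstrong, S.~J. Ferguson and T.~Kuusi. Higher-order linearization and regularity in nonlinear homogenization. \emph{Arch. Ration. Mech. Anal.} 237 (2020). Numbering as in arXiv:1910.03987.

\bibitem{AKM} S.~Armstrong, T.~Kuusi and J.-C. Mourrat. \emph{Quantitative Stochastic Homogenization and Large-Scale Regularity}. Grundlehren Math. Wiss. 352, Springer, 2019.

\bibitem{AS} S.~N. Armstrong and C.~K. Smart. Quantitative stochastic homogenization of convex integral functionals. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.} 49 (2016), 423--481.

\bibitem{AL1} M.~Avellaneda and F.-H. Lin. Compactness methods in the theory of homogenization. \emph{Comm. Pure Appl. Math.} 40 (1987), 803--847.

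\bibitem{AL2} M.~Avellaneda and F.-H. Lin. Un th\'eor\`eme de Liouville pour des \'equations elliptiques \`a coefficients p\'eriodiques. \emph{C. R. Acad. Sci. Paris S\'er. I} 309 (1989), 245--250.

\bibitem{DM} G.~Dal Maso and L.~Modica. Nonlinear stochastic homogenization and ergodic theory. \emph{J. Reine Angew. Math.} 368 (1986), 28--42.

\bibitem{FN} J.~Fischer and S.~Neukamm. Optimal homogenization rates in stochastic homogenization of nonlinear uniformly elliptic equations and systems. arXiv:1908.02273.

\bibitem{FO} J.~Fischer and F.~Otto. A higher-order large-scale regularity theory for random elliptic operators. arXiv:1503.07578.

\bibitem{GT} D.~Gilbarg and N.~S. Trudinger. \emph{Elliptic Partial Differential Equations of Second Order}. Springer, 2001.

\bibitem{GN} A.~Gloria and S.~Neukamm. Commutability of homogenization and linearization at identity in finite elasticity and applications. \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 28 (2011), 941--964.

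\bibitem{H} S.~Hensel. Corrector estimates for higher-order linearizations in stochastic homogenization of nonlinear uniformly elliptic equations. arXiv:2012.04972.

\bibitem{JKO} V.~V. Jikov, S.~M. Kozlov and O.~A. Oleinik. \emph{Homogenization of Differential Operators and Integral Functionals}. Springer, 1994.

\bibitem{LU} O.~A. Ladyzhenskaya and N.~N. Ural'tseva. \emph{Linear and Quasilinear Elliptic Equations}. Academic Press, 1968.

\bibitem{MN} S.~M\"uller and S.~Neukamm. On the commutability of homogenization and linearization in finite elasticity. \emph{Arch. Ration. Mech. Anal.} 201 (2011), 465--500.

\end{thebibliography}

\end{document}
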